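\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheoremstyle{para}{9pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Tor}{\underline{\mathrm{Tor}}}
\newcommand{\Bor}{\underline{\mathrm{Bor}}}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\fg}{\mathfrak{g}}
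\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\begin{document}

\title[Grothendieck--Serre via common maximal tori]{The Grothendieck--Serre conjecture over valuation rings via common maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guo's theorem that torsors under a reductive group scheme over a valuation ring are determined up to isomorphism by their generic fibers. The main point is that two reductive group schemes with the same generic fiber always share a maximal torus. Over a Henselian extension, this follows from Gauss's lemma on the open cell of a flag variety. We then descend by means of the intersection of the two Lie algebras. This reduces the theorem to tori, for which an explicit norm suffices. The argument needs no Bruhat--Tits theory, completions, or patching, and it also applies to semilocal Pr\"ufer domains.
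\end{abstract}

\maketitle
\tableofcontents

\section{The Grothendieck--Serre conjecture and common maximal tori}

Serre \cite{Ser58} and Grothendieck \cite{Gro58} asked in 1958 whether a principal bundle on a smooth variety is Zariski-locally trivial as soon as it has a rational section. The question is now usually posed as follows.

\begin{conj}[Grothendieck--Serre]
Over a regular local ring $R$, a torsor under a reductive group scheme has an $R$-point whenever it has a $(\Frac R)$-point.
\end{conj}

The conjecture is known for tori by Colliot-Th\'el\`ene--Sansuc \cite{CTS87}, in dimension one by Nisnevich \cite{Nis84} and Guo \cite{Guo22}, and for rings containing a field by Fedorov--Panin \cite{FP15} and Panin \cite{Pan20}. A recent preprint of Liu \cite{Liu26} treats all unramified $R$. This article gives a new proof of the following non-Noetherian analogue, the main theorem of \cite{Guo24}.

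\begin{thm}[Guo]\label{main}
Let $V$ be any valuation ring, $K$ its fraction field, and $G$ a reductive $V$-group scheme. Then restriction to $K$ is an injection
\[
H^1_{\et}(V,G)\hookrightarrow H^1_{\et}(K,G).
\]
\end{thm}

The proof in \cite{Guo24} treats tori by flasque resolutions and local cohomology. It then establishes a product formula for points over completions, using a Harder-type approximation and the integrality of rational points of anisotropic groups. Patching and an induction on Levi subgroups lead to anisotropic groups over Henselian rings of rank one, where Bruhat--Tits theory applies. Guo and Liu extended the theorem to semilocal Pr\"ufer domains in \cite[Appendix~A]{GL23}. Even for general discrete valuation rings, the proofs known to us pass through a product formula and Bruhat--Tits theory; compare \cite[\S1]{Liu26}.

We instead reduce directly to tori over $V$ itself. Let $G$ and $G'$ be reductive group schemes over a domain with fraction field $K$, with a given identification $G_K=G'_K$. A \emph{common maximal torus} of $G$ and $G'$ is a maximal torus of $G_K$ that extends both to a maximal torus of $G$ and to a maximal torus of $G'$.

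\begin{thm}[\S\ref{s:descent}]\label{common}
Over a valuation ring, any two reductive group schemes with identified generic fibers have a common maximal torus.
\end{thm}

Apply this to $G$ and the automorphism group of a generically trivial $G$-torsor $E$. It shows that $E$ contains a generically trivial torsor under a maximal torus of $G$ (Lemma~\ref{reduce}). Such a torsor is trivial by a direct computation (Proposition~\ref{tori}), and Theorem~\ref{main} follows.

Theorem~\ref{common} is easier to prove than the triviality of $E$ because it can be descended. A maximal torus is determined by a regular element of its Lie algebra, so we only need a suitable element of the module $\Lie(G)\cap\Lie(G')$, and this module commutes with flat base change. We may therefore pass to the strict Henselization when the residue field is infinite, and to the Henselization when it is finite. In both cases the groups become quasi-split, so anisotropic groups need no separate study. What remains is the following consequence of Gauss's lemma.

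\begin{prop}[Proposition~\ref{qs}]
Theorem~\ref{common} holds when the valuation ring is Henselian and the generic fiber is quasi-split.
\end{prop}

Several ingredients have precedents. Over a complete discrete valuation ring, Theorem~\ref{common} is a variant of the Cartan decomposition \cite{IM65}, or of the fact that two points of a building lie in one apartment \cite{BT72}. Alper, Halpern-Leistner, and Heinloth \cite{AHH21} proved that decomposition without buildings, by a stack-theoretic method. Producing maximal tori over local rings from regular elements is Grothendieck's method \cite[XIV, 3.20]{SGA3}. Approximating maximal tori and taking norms from splitting fields go back to Harder \cite{Har68}, and both are used in \cite{Guo24}. From the latter we also take the reduction to finite rank and, for tori, the induction on the rank. The contribution here is Theorem~\ref{common}, its proof, and its use in place of the product formula. No case of the Grothendieck--Serre conjecture or of the Cartan decomposition is assumed.

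\begin{pp}[Notation and conventions]\label{conv}
Reductive group schemes have connected fibers, as in \cite{SGA3}, and torsors are right torsors. Throughout, $V$ is a valuation ring with fraction field $K$, maximal ideal $\fm$, and residue field $k$. We use three standard facts.
\begin{enumerate}[label=(\alph*)]
\item\label{c:limit} As $K_0$ runs over the finitely generated subfields of $K$, the valuation rings $V\cap K_0$ have finite rank \cite[VI, \S10, no.~3]{Bou}, and their filtered union is $V$. Reductive group schemes, torsors, and morphisms between their generic fibers descend to some $V\cap K_0$ (\cite[\S8]{EGA}, \cite[3.1.11]{Con14}).
\item\label{c:etale} The localization of an \'etale $V$-algebra at a prime over $\fm$ is a valuation ring with the same value group as $V$. So are the Henselization $V^{\h}$ and the strict Henselization $V^{\sh}$ \cite[0ASJ, 0ASK]{SP}. Each such ring $V'$ dominates $V$, so $K\cap V'=V$. Hence $Y(K)\cap Y(V')=Y(V)$ for every affine $V$-scheme $Y$.
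\item\label{c:arch} When $V$ has finite positive rank, $\fp$ denotes its largest nonmaximal prime. An element $a\in V\setminus\fp$ satisfies $\fm\subset\sqrt{(a)}$, so it divides some power of each element of $\fm$.
\end{enumerate}
\end{pp}

\section{The case of tori}

In this section we trivialize generically trivial torsors under tori. Given a rational point that is integral away from the closed point, we cancel its pole by the norm of an explicit element.

\begin{pp}[Splitting tori]\label{split}
A torus over a normal domain $A$ is split by a connected finite \'etale Galois cover. For Noetherian $A$ this is \cite[X, 5.16]{SGA3}. The general case follows because $A$ is a filtered union of normal finitely generated $\mathbf Z$-algebras. Such a cover is a normal domain, and its fraction field has the same Galois group over $\Frac A$. Consequently, an isomorphism between the generic fibers of two $A$-tori extends over $A$: on a cover that splits both, it is an equivariant isomorphism of cocharacter lattices.
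\end{pp}

\begin{prop}\label{tori}
If a torsor $F$ under a $V$-torus $T$ has a $K$-point, then it has a $V$-point.
\end{prop}

\begin{proof}
By \S\ref{conv}\ref{c:limit} we may assume that $V$ has finite rank, and we induct on it. Rank zero is trivial. In positive rank, the induction hypothesis provides an $x\in F(V_\fp)$.

Let $R/V$ be a connected Galois cover that splits $T$, with group $\Pi$ and fraction field $L$. Let $\Lambda$ be the cocharacter lattice of $T_R$. Fix a maximal ideal $\fn\subset R$, with stabilizer $D\subset\Pi$. By \S\ref{conv}\ref{c:etale}, the valuation $\nu\colon L^\times\to\Gamma$ of $R_\fn$ satisfies $\nu(K^\times)=\Gamma$, so it is $D$-invariant. It induces a $D$-equivariant homomorphism
\[
\nu\colon T(L)=\Lambda\otimes L^\times\longrightarrow\Lambda\otimes\Gamma\qquad\text{with kernel }T(R_\fn).
\]
Since $R$ is semilocal and $T_R$ is split, there is a $y\in F(R)$. Write $x=yt$ with $t\in T(R\otimes_VV_\fp)$. The group $\Pi$ fixes $x$ and preserves $F(R)=yT(R)$, so $\nu(t)$ is $D$-invariant.

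The subgroup $\Delta:=\{\pm\nu(a):a\in V\setminus\fp\}$ of $\Gamma$ is convex. For each unit $u$ of $R\otimes_VV_\fp$, there is an $a\in V\setminus\fp$ with $au,au^{-1}\in R$, so $\nu(u)\in\Delta$. Thus $\nu(t)$ lies in $(\Lambda\otimes\Delta)^D$, which equals $\Lambda^D\otimes\Delta$ because $\Delta$ is torsion-free. We may therefore write
\[
\textstyle\nu(t)=\sum_i\lambda_i\otimes\nu(a_i)\qquad\text{with }\lambda_i\in\Lambda^D\text{ and }a_i\in\fm\setminus\fp.
\]
Choose a nonzero $b\in\fn$ that lies in no other maximal ideal of $R$. After replacing $b$ by the product of its $D$-conjugates, we may assume that it is $D$-invariant. After replacing it by a power, we may also assume that $\nu(b)>\nu(a_i)$ for all $i$, by \S\ref{conv}\ref{c:arch}. Then
\[
\nu(a_i+b)=\nu(a_i),\qquad\text{while}\qquad\nu(a_i+\sigma(b))=0\quad\text{for }\sigma\in\Pi\setminus D.
\]
It follows that the norm
\begin{equation}\label{norm}
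s:=\prod_i\prod_{\sigma\in\Pi/D}\sigma\bigl(\lambda_i(a_i+b)\bigr)\in T(K)
\end{equation}
satisfies $\nu(s)=\nu(t)$. Hence $xs^{-1}=y(ts^{-1})$ lies in $F(K)\cap F(R_\fn)=F(V)$.
\end{proof}

\section{Common maximal tori in the Henselian quasi-split case}

The aim of this section is to find two Borel subgroups of the generic fiber that remain opposite in both integral models. Their intersection is then a common maximal torus.

\begin{pp}[Open cells]\label{cells}
Let $G$ be a reductive group scheme over a local ring. Its Borel subgroups are parametrized by a smooth projective scheme $\Bor(G)$ with geometrically integral fibers \cite[XXII, 5.8.3]{SGA3}. Two Borel subgroups are \emph{opposite} if their intersection is a maximal torus. Those opposite to a given Borel subgroup $C\subset G$ form an open subscheme $\Omega_C\subset\Bor(G)$, whose formation commutes with base change. It is a torsor under the unipotent radical of $C$, and so is isomorphic to an affine space \cite[XXVI, 2.1--2.5 and 4.3]{SGA3}.
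\end{pp}

\begin{prop}\label{qs}
Let $G$ and $G'$ be reductive group schemes over a Henselian valuation ring $V$ with $G_K=G'_K$. If $G_K$ has a Borel subgroup, then $G$ and $G'$ have a common maximal torus.
\end{prop}

\begin{proof}
Put $X:=\Bor(G)$ and $X':=\Bor(G')$. These integral schemes have the same generic fiber, and properness gives $X(V)=X(K)=X'(V)\neq\emptyset$. Let $W\subset K(X)$ be the local ring of $X$ at the generic point of $X_k$.

For any $C\in X(V)$, write $\cO(\Omega_C)=V[\mathbf t]$ with $\mathbf t=(t_1,\dots,t_n)$. Then $W=V[\mathbf t]_{\fm V[\mathbf t]}$. Every nonzero element of $K[\mathbf t]$ is the product of a constant and an element of $V[\mathbf t]\setminus\fm V[\mathbf t]$. Hence $W$ is a valuation ring of $K(X)$ with residue field $k(\mathbf t)$, and we obtain Gauss's lemma:
\begin{equation}\label{gauss}
W\cap\cO\bigl((\Omega_C)_K\bigr)=\cO(\Omega_C)\qquad\text{for every }C\in X(V).
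\end{equation}

By properness, the generic point of $X'$ extends to a $V$-morphism $\phi\colon\Spec W\to X'$. We specialize the resulting $k(\mathbf t)$-point of $X'_k$ as in the Lang--Nishimura lemma. Namely, the lexicographic order of vanishing at $\mathbf t=0$ is a valuation of $k(\mathbf t)$ that is trivial on $k$ and has residue field $k$. By properness again, it specializes this $k(\mathbf t)$-point to a point $z\in X'(k)$. Every open neighborhood of $z$ in $X'$ then contains the image of $\phi$.

Choose a Borel subgroup of $G'_k$ opposite to $z$. As $V$ is Henselian and $X'$ is smooth, it lifts to some $C'\in X'(V)$. Let $C\in X(V)$ be the point with $C_K=C'_K$. We have $z\in\Omega_{C'}$, so $\phi$ factors through $\Omega_{C'}$, that is, $\cO(\Omega_{C'})\subset W$. Since $\Omega_C$ and $\Omega_{C'}$ have the same generic fiber, \eqref{gauss} gives
\[
\cO(\Omega_{C'})\subset\cO(\Omega_C),\qquad\text{and hence}\qquad\Omega_C(V)\subset\Omega_{C'}(V)\quad\text{inside }X(K).
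\]
Take any $V$-point $B$ of the affine space $\Omega_C$, and let $B'\in\Omega_{C'}(V)$ be the point with $B'_K=B_K$. The maximal tori $B\cap C\subset G$ and $B'\cap C'\subset G'$ have the same generic fiber.
\end{proof}

\section{Passage to arbitrary valuation rings: descent by regular elements}\label{s:descent}

We now deduce Theorem~\ref{common} from Proposition~\ref{qs}. We first recall how an element of the Lie algebra determines a maximal torus.

\begin{pp}[Maximal tori and regular elements]\label{regular}
The maximal tori of a reductive $V$-group scheme $G$ are parametrized by a smooth affine $V$-scheme $\Tor(G)$, and $\Tor(G)=\Tor(G^{\mathrm{ad}})$ \cite[XII, 5.4 and 4.7]{SGA3}. Suppose now that $G$ is adjoint of rank $r$, with Lie algebra $\fg$. Let $\delta\in\Sym(\fg^\vee)$ be the polynomial function whose value at $x$ is the coefficient of $t^r$ in $\det(t-\mathrm{ad}\,x)$. The following hold for every $V$-algebra $A$.
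\begin{enumerate}[label=(\roman*)]
\item\label{r:nonzero} On the Lie algebra of a maximal torus of $G_A$, the polynomial $\delta$ is nonzero in every geometric fiber. Indeed, there it is the product of the differentials of the roots, and each root of an adjoint group belongs to a basis of the character lattice.
\item\label{r:unique} If $x\in\fg\otimes_VA$ and $\delta(x)\in A^\times$, then there is exactly one maximal torus $T_x\subset G_A$ with $x\in\Lie(T_x)$. Indeed, such an $x$ lies in a unique Cartan subalgebra, and for adjoint groups $T\mapsto\Lie(T)$ is a bijection from maximal tori to Cartan subalgebras. See \cite[XIV, 3.7, 3.9, 3.18]{SGA3}, or the summary in \cite[\S2]{GN24}.
\end{enumerate}
By \ref{r:unique}, the rule $x\mapsto T_x$ is a $V$-morphism $\Spec\bigl(\Sym(\fg^\vee)[1/\delta]\bigr)\to\Tor(G)$. Embed $\Tor(G)$ as a closed subscheme of an affine space, and write the coordinates of this morphism as $f_j/\delta^N$, with $f_j\in\Sym(\fg^\vee)$ and $N\geq1$. For a domain $A\supset V$ and an $x\in\fg\otimes_V\Frac A$ with $\delta(x)\neq0$, we obtain
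\begin{equation}\label{criterion}
T_x\text{ extends to a maximal torus of }G_A\quad\Longleftrightarrow\quad f_j(x)/\delta(x)^N\in A\text{ for all }j.
\end{equation}
\end{pp}

\begin{prop}\label{descent}
Suppose that $V$ has finite positive rank. Let $G$ and $G'$ be adjoint $V$-group schemes with $G_K=G'_K$ and with Lie algebras $\fg$ and $\fg'$. Put
\[
M:=\fg\cap\fg'\subset\fg_K.
\]
Then there is a $y\in M$ such that $\delta(y)\neq0$ and $T_y\subset G_K$ is a common maximal torus of $G$ and $G'$.
\end{prop}

\begin{proof}
The polynomials $\delta$ for $G$ and for $G'$ agree on $\fg_K$, as do the two maps $x\mapsto T_x$. Set
\[
\wt V:=V^{\sh}\ \text{ if $k$ is infinite},\qquad\wt V:=V^{\h}\ \text{ if $k$ is finite}.
\]
The special fiber of $G_{\wt V}$ has a Borel subgroup: it is split in the first case, and Lang's theorem \cite{Lan56} applies in the second. This subgroup lifts to $\wt V$ by the smoothness of $\Bor(G)$. So Proposition~\ref{qs} gives maximal tori of $G_{\wt V}$ and $G'_{\wt V}$ with the same generic fiber. By \S\ref{split}, they have the same Lie algebra $\ft$. As $\wt V$ is flat over $V$, we have
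\[
\ft\subset(\fg\otimes_V\wt V)\cap(\fg'\otimes_V\wt V)=M\otimes_V\wt V.
\]

\textbf{Case 1: $k$ is infinite.} By \S\ref{regular}\ref{r:nonzero}, there is an $x\in\ft$ with $\delta(x)\in\wt V^\times$. Write $x=\sum_ic_im_i$ with $c_i\in\wt V$ and $m_i\in M$. The polynomial $\delta(\sum_iZ_im_i)$ in the variables $Z_i$ has coefficients in $V$. It takes a unit value over $\wt V$, so it is nonzero modulo $\fm$. Since $k$ is infinite, it also takes a unit value over $V$. This gives a $y\in M$ with $\delta(y)\in V^\times$. Applying \S\ref{regular}\ref{r:unique} to $G$ and to $G'$ shows that $T_y$ is a common maximal torus.

\textbf{Case 2: $k$ is finite.} Now $\delta$ need not take a unit value on $\ft$, so we approximate more closely. Let $\wt\fp$ be the largest nonmaximal prime of $\wt V$. The domain $\wt V/\wt\fp$ is not a field, so it is infinite. By \S\ref{regular}\ref{r:nonzero}, there is therefore an $x\in\ft$ with $d:=\delta(x)\notin\wt\fp$. By \S\ref{conv}\ref{c:arch}, some $a\in\fm\setminus\fp$ is divisible by $d$ in $\wt V$.

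Choose the same $N$ in \eqref{criterion} for $G$ and $G'$. The local ring $V/(a^{N+1})$ has dimension zero, so it equals its Henselization $\wt V/(a^{N+1})$. Hence there is a $y\in M$ with
\[
y\equiv x\pmod{a^{N+1}(M\otimes_V\wt V)}.
\]
Then $\delta(y)\equiv d$ and $f_j(y)\equiv f_j(x)$ modulo $a^{N+1}\wt V$. The first congruence gives $\delta(y)\in d\,\wt V^\times$. Since $x\in\ft$, the torus $T_x$ extends over $\wt V$, so $d^N$ divides $f_j(x)$ by \eqref{criterion}. By the second congruence, $d^N$ also divides $f_j(y)$. Therefore
\[
f_j(y)/\delta(y)^N\in K\cap\wt V=V\qquad\text{for all }j,
\]
and $T_y$ extends to a maximal torus of $G$. The same argument applies to $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{common}]
By \S\ref{conv}\ref{c:limit} and \S\ref{regular}, we may assume that $V$ has finite rank and that the groups are adjoint. If $V$ is a field, any maximal torus will do, and one exists by \cite[XIV, 1.1]{SGA3}. Otherwise, Proposition~\ref{descent} applies.
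\end{proof}

\section{Proof of the main theorem}\label{s:main}

It remains to turn a common maximal torus into a reduction of the structure group. This is the usual passage through the normalizer of a torus.

\begin{pp}[The two models attached to a torsor]
For a torsor $E$ under a reductive group scheme $G$, the group $G':=\Aut_G(E)$ is an \'etale form of $G$, so it is reductive. Each point $x\in E(S)$ defines an isomorphism $\iota_x\colon G_S\to G'_S$ by the rule $\iota_x(g)(x)=xg$. For $h\in G(S)$, we have $\iota_{xh}(g)=\iota_x(hgh^{-1})$.
\end{pp}

\begin{lemma}\label{reduce}
Let $G$ be a reductive group scheme over a normal domain $A$ with fraction field $K$. Let $E$ be a $G$-torsor and $e\in E(K)$. Suppose that $T\subset G$ and $T'\subset\Aut_G(E)$ are maximal tori with $\iota_e(T_K)=T'_K$. Then $E$ contains a $T$-torsor $F$ with $e\in F(K)$.
\end{lemma}

\begin{proof}
Let $Y\subset E$ be the subsheaf of those $x$ for which $\iota_x(T)=T'$. Maximal tori are \'etale-locally conjugate \cite[3.2.6]{Con14}, so $Y$ is a torsor under the normalizer $N_G(T)$. The Weyl group $N_G(T)/T$ is finite \'etale \cite[3.2.8]{Con14}, so $Y/T$ is a finite $A$-scheme. As $A$ is normal, the image of $e\in Y(K)$ extends to an $A$-point of $Y/T$. Take $F$ to be the preimage of this point in $Y$.
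\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be a $G$-torsor with a point $e\in E(K)$, and identify the generic fibers of $G$ and $\Aut_G(E)$ by $\iota_e$. By Theorem~\ref{common} and Lemma~\ref{reduce}, $E$ contains a torsor $F$ under a torus such that $F(K)\neq\emptyset$. Proposition~\ref{tori} gives $F(V)\neq\emptyset$, so $E$ is trivial.

Now let $E_1$ and $E_2$ be $G$-torsors that are isomorphic over $K$. Then $\underline{\mathrm{Isom}}_G(E_1,E_2)$ is a torsor under the reductive group scheme $\Aut_G(E_1)$, and it has a $K$-point. By the previous paragraph it has a $V$-point, so $E_1\simeq E_2$.
\end{proof}

\section{Torsors over semilocal Pr\"ufer domains}

The proof of Theorem~\ref{main} is complete. In this last section we show that it also recovers the semilocal results of \cite{Guo22} and \cite[Appendix~A]{GL23}. Recall that a domain is \emph{Pr\"ufer} if its local rings are valuation rings.

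\begin{prop}
Theorems~\ref{main} and~\ref{common} remain true over every semilocal Pr\"ufer domain $A$.
\end{prop}

\begin{proof}
For a finitely generated subfield $K_0\subset\Frac A$, the ring $A\cap K_0$ is a finite intersection of valuation rings of $K_0$ of finite rank. It is therefore a Pr\"ufer domain with fraction field $K_0$ and finite spectrum \cite[VI, \S7, no.~1]{Bou}. As in \S\ref{conv}\ref{c:limit}, we may thus assume that $\Spec A$ is finite. We may also assume that $A$ is not a field. By \S\ref{s:main}, it suffices to extend Theorem~\ref{common} and Proposition~\ref{tori} to $A$.

For Theorem~\ref{common}, pass to adjoint groups and put $M:=\fg\cap\fg'$. Let $\fq\subset A$ be a maximal ideal. The proof of Proposition~\ref{descent} for $V=A_\fq$ constrains only the class of $y$ in $M_\fq/I_\fq M_\fq$, where $I_\fq=\fq A_\fq$ in Case~1 and $I_\fq=(a^{N+1})$ in Case~2. Each $I_\fq$ has radical $\fq A_\fq$. By the Chinese remainder theorem, a single $y\in M$ lies in the required class for every $\fq$. Then $T_y$ is an $A_\fq$-point of the affine schemes $\Tor(G)$ and $\Tor(G')$ for every $\fq$, so it is an $A$-point of both.

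For Proposition~\ref{tori}, induct on the number of primes of $A$. Fix a maximal ideal $\fq$ and, by prime avoidance, an element $c\in\fq$ that lies in no other prime. The induction hypothesis gives an $x\in F(A[1/c])$. Let $R_0/A$ be a connected Galois cover that splits $T$. Run the proof of Proposition~\ref{tori} with this $x$, with $V=A_\fq$, and with $R=R_0\otimes_AV$, making two adjustments. First, multiply the $a_i$ by elements of $A\setminus\fq$ so that they lie in the Jacobson radical of $A$. Second, choose $b$ in $\fn\cap R_0$ and outside all other maximal ideals of $R_0$.

For each maximal ideal $\fq'\neq\fq$, all the $a_i+\sigma(b)$ are then units in $R_0\otimes_AA_{\fq'}$, so the element $s$ of \eqref{norm} lies in $T(A_{\fq'})$. Hence $xs^{-1}$ is integral at every such $\fq'$ as well as at $\fq$, and it lies in $F(A)$.
\end{proof}

\begin{thebibliography}{AHH21}

\bibitem[AHH21]{AHH21} J.~Alper, D.~Halpern-Leistner, and J.~Heinloth, \emph{Cartan--Iwahori--Matsumoto decompositions for reductive groups}, Pure Appl. Math. Q. \textbf{17} (2021), 593--604.

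\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1998.

\bibitem[BT72]{BT72} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local. I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem[Con14]{Con14} B.~Conrad, \emph{Reductive group schemes}, Autour des sch\'emas en groupes, Vol.~I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014, 93--444.

\bibitem[CTS87]{CTS87} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987), 148--205.

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[FP15]{FP15} R.~Fedorov and I.~Panin, \emph{A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. IH\'ES \textbf{122} (2015), 169--193.

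\bibitem[GL23]{GL23} N.~Guo and F.~Liu, \emph{Grothendieck--Serre for constant reductive group schemes}, arXiv:2301.12460.

\bibitem[GN24]{GN24} P.~Gille and E.~Neher, \emph{Group schemes over LG-rings and applications to cancellation theorems and Azumaya algebras}, arXiv:2407.02021.

\bibitem[Gro58]{Gro58} A.~Grothendieck, \emph{Torsion homologique et sections rationnelles}, S\'eminaire Chevalley \textbf{3} (1958), expos\'e~5.

\bibitem[Guo22]{Guo22} N.~Guo, \emph{The Grothendieck--Serre conjecture over semilocal Dedekind rings}, Transform. Groups \textbf{27} (2022), 897--917.

\bibitem[Guo24]{Guo24} N.~Guo, \emph{The Grothendieck--Serre conjecture over valuation rings}, Compos. Math. \textbf{160} (2024), 317--355; arXiv:2008.02767.

\bibitem[Har68]{Har68} G.~Harder, \emph{Eine Bemerkung zum schwachen Approximationssatz}, Arch. Math. \textbf{19} (1968), 465--471.

\bibitem[IM65]{IM65} N.~Iwahori and H.~Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

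\bibitem[Lan56]{Lan56} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem[Liu26]{Liu26} F.~Liu, \emph{The unramified Grothendieck--Serre conjecture}, arXiv:2609.20015.

\bibitem[Nis84]{Nis84} Ye.~Nisnevich, \emph{Espaces homog\`enes principaux rationnellement triviaux et arithm\'etique des sch\'emas en groupes r\'eductifs sur les anneaux de Dedekind}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{299} (1984), 5--8.

\bibitem[Pan20]{Pan20} I.~Panin, \emph{Proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing a field}, Izv. Math. \textbf{84} (2020), 780--795.

\bibitem[Ser58]{Ser58} J.-P.~Serre, \emph{Espaces fibr\'es alg\'ebriques}, S\'eminaire Chevalley \textbf{3} (1958), expos\'e~1.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck (eds.), \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

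\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
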